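\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}

\newcommand{\V}{{\cal V}}
\newcommand{\W}{{\cal W}}
\newcommand{\PP}{{\cal P}}
\newcommand{\sys}{{\cal S}}
\newcommand{\Ker}{\mathop{\rm Ker}\nolimits}

\newtheorem{defi}{\indent Definition}
\newtheorem{lemma}[defi]{\indent Lemma}
\newtheorem{cor}[defi]{\indent Corollary}
\newtheorem{theo}[defi]{\indent Theorem}
\newtheorem{prop}[defi]{\indent Proposition}
\newenvironment{proof}{{\bf Proof.}}{\hfill $\Box$\medskip}

\title{The Nielsen--Schreier property is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

ABSTRACT. A variety of algebras is Nielsen--Schreier if the subalgebras of its free algebras are free. Parfenov asked in 1976 for a description of these varieties. We prove that no effective description exists: in characteristic zero, no algorithm decides whether finitely many identities in one binary product define a Nielsen--Schreier variety. In a one-parameter family, the property can fail exactly at the roots of any recursively enumerable set of integer polynomials. The same holds for identities of degree three in several products. We also prove that it is undecidable whether the free algebras of a variety with a pre-Lie product are free pre-Lie algebras.\\

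AMS CLASSIFICATION. 17A50, 17A30, 08B20, 03D35, 18M70.\\

\tableofcontents

\section*{Introduction}

Freeness theorems for nonassociative algebras are of two kinds. Those of the first kind say that a free algebra remains free when part of its structure is forgotten. For example, free pre-Lie algebras are free Lie algebras \cite{Chapoton}, and free brace algebras are free pre-Lie algebras \cite{Foissy}; the latter result is extended to a large family of operads in \cite{DF}. Those of the second kind say that all subalgebras of the free algebras of a variety are free. The variety is then called {\it Nielsen--Schreier}. The classical examples are the varieties of all algebras \cite{Kurosh}, of commutative or anticommutative algebras \cite{Shirshov2}, and of Lie algebras \cite{Shirshov1,Witt}.

The problem of describing all Nielsen--Schreier varieties was recorded by Parfenov in the 1976 edition of the Dniester Notebook \cite[Problem 1.179]{Dniester}. Burgin proposed a simple test on the identities \cite{Burgin}, which was refuted in \cite{DU}. Umirbaev gave a necessary and sufficient condition, involving the enveloping algebras of all free algebras and of all their homogeneous subalgebras \cite{Umirbaev}. Dotsenko and Umirbaev found an effective sufficient condition, based on Gr\"obner bases for operads, and deduced that pre-Lie algebras form a Nielsen--Schreier variety \cite{DU}. A Nielsen--Schreier variety without the Poincar\'e--Birkhoff--Witt property is given in \cite{DZ}. In universal algebra, the locally finite varieties with this property have been classified \cite{KMS}.

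This leaves open whether some effective condition is both necessary and sufficient. We show here that there is none, for either kind of freeness theorem. Consider square matrices $M_\gamma$, a vector $u$ and a rectangular matrix $W$. We write down finitely many identities in one binary product, with coefficients affine in the entries of these data, and we prove (theorem \ref{main}):
\begin{quote}
{\it The variety defined by these identities is Nielsen--Schreier if, and only if, $WM_{\gamma_l}\ldots M_{\gamma_1}u\neq 0$ for every word $\gamma_1\ldots\gamma_l$.}
\end{quote}
Together with Matiyasevich's theorem, this implies that the Nielsen--Schreier property is undecidable. It also gives families of varieties, depending on a scalar $\lambda$, which are Nielsen--Schreier exactly when $\lambda$ is not a prime number, or exactly when $\lambda$ is transcendental. Theorem \ref{cubic} does the same with identities of degree three in several products, that is to say with binary quadratic operads. Theorem \ref{relative} treats statements of the first kind, and shows that one cannot decide for which binary quadratic operads under the pre-Lie operad the conclusion of \cite{Foissy} holds.

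The first section reduces the Nielsen--Schreier property, for suitable identities, to the injectivity of a linear map. This map records the monomials in which a variable is a factor of the last product. The role of such monomials was noticed by Burgin, and they also underlie the first condition of \cite{DU}. In the second section, two elements of a free algebra are read as the two halves of a tape, on which the matrices $M_\gamma$ act one cell at a time. The last two sections build the identities. Diophantine equations were encoded in the homology of graded associative algebras by Anick \cite{Anick}, and we borrow this general idea from him. Apart from Matiyasevich's theorem, the text is self-contained.\\

{\bf Notations.} The base field $K$ has characteristic zero. Algebras have no unit, and graded spaces are concentrated in positive degrees. We denote by $S^nA$ the space of symmetric tensors in $A^{\otimes n}$. It is spanned by the tensors $a^{\otimes n}$, and $S^{m+n}A\subseteq S^mA\otimes S^nA$.

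\section{A description of free algebras and of their subalgebras}

\subsection{Identities as linear maps}

In this section, an algebra is a vector space $A$ with finitely many bilinear products $\cdot_\omega$, $\omega\in\Omega$. We put
$$X(A)=\bigoplus_{\omega\in\Omega}A\otimes A,$$
and we denote by $\mu:X(A)\longrightarrow A$ the map given by the products.

Let $p$ be a nonassociative polynomial, homogeneous of degree $n_v$ in each of its variables $v$. It defines a linear map
$$\bigotimes_v S^{n_v}A\longrightarrow A,\qquad \bigotimes_v a_v^{\otimes n_v}\longmapsto p((a_v)).$$
To compute this map, one numbers arbitrarily the occurrences of each variable in each monomial, and evaluates the resulting multilinear polynomial.

Let $\V$ be the variety defined by finitely many identities $r_j=0$. We assume that each $r_j$ is homogeneous in each variable, and of total degree at least $3$. Let $R_j(A)$ be the source of the linear map defined by $r_j$, and let $R(A)=\bigoplus_jR_j(A)$. Leaving the last product of each monomial unevaluated, we obtain a linear map
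$$d:R(A)\longrightarrow X(A).$$
The algebra $A$ belongs to $\V$ if, and only if, $\mu d=0$. From now on, ``free'' means free in $\V$. Free algebras are graded, with their generators in degree $1$ unless stated otherwise.

The next lemma is an elementary form of the homological criterion of freeness, for which see \cite{DU}.

\begin{lemma} \label{exact}
\begin{enumerate}
\item If $A$ is freely generated by a space $V$, then $A=V\oplus\mu X(A)$ and $\Ker\mu=dR(A)$.
\item Let $H$ be a graded algebra of $\V$ such that $\Ker\mu=dR(H)$. Then any graded complement of $\mu X(H)$ generates $H$ freely.
\end{enumerate}
\end{lemma}

\begin{proof} 1. Write $A=B/T$, where $B$ is the algebra generated by $V$ without any identity. Then $B=V\oplus\mu X(B)$, and $\mu$ is injective on $X(B)$. The ideal $T$ is spanned by $\mu dR(B)$ and by the products with a factor in $T$. Dividing $X(B)$ by the tensors with a factor in $T$ gives $X(A)$. Hence $A=V\oplus X(A)/dR(A)$.

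2. Let $V$ be such a complement, and let $A$ be the free algebra on the graded space $V$. The graded morphism $f:A\longrightarrow H$ is onto. Assume that it is bijective in degrees $<n$. It then identifies $X(A)$ with $X(H)$, and $R(A)$ with $R(H)$, in degree $n$. An element $y$ of degree $n$ of $\Ker f$ has no component in $V$, so $y=\mu\xi$ for some $\xi\in X(A)$ of degree $n$. The image of $\xi$ in $X(H)$ lies in $\Ker\mu=dR(H)$. So $\xi\in dR(A)$ and $y=0$. \end{proof}

\subsection{Subalgebras of free algebras}

Let $v$ be a variable of $r_j$. Collecting the monomials in which $v$ is a factor of the last product, we write
$$r_j=\sum_{\omega\in\Omega}\left(v\cdot_\omega p_{j,v,\omega}+q_{j,v,\omega}\cdot_\omega v\right)+\mbox{other monomials}.$$
Let $\partial_vR_j(A)$ be obtained from $R_j(A)$ by lowering by one the symmetric power attached to $v$. The polynomials $p_{j,v,\omega}$ and $q_{j,v,\omega}$ define a linear map
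$$\theta:\partial R(A)=\bigoplus_{j,v}\partial_vR_j(A)\longrightarrow\partial X(A)=\bigoplus_{\omega\in\Omega}(A\oplus A).$$

A linear form $\varphi$ on $A$ gives two contractions, both denoted by $i_\varphi$. The first one, from $R(A)$ to $\partial R(A)$, has for $(j,v)$-component the application of $\varphi$ to one tensor factor attached to $v$. The second one, from $X(A)$ to $\partial X(A)$, sends $a\otimes b$ to $(\varphi(a)b,\varphi(b)a)$ in each component. By construction, for $\eta\in R(A)$:
\begin{equation}
\label{E1} i_\varphi d\eta=\theta\, i_\varphi\eta+\mbox{terms in which $\varphi$ is applied to a product of at least two entries of $\eta$}.
\end{equation}

\begin{prop} \label{criterion}
Assume that $d$ is injective for every free algebra. Then $\V$ is Nielsen--Schreier if, and only if, $\theta$ is injective for every free algebra.
\end{prop}

\begin{proof} Assume that $\theta$ is injective for every free algebra. Let $H$ be a graded subalgebra of a free algebra $A$, and let $\xi\in X(H)$ with $\mu\xi=0$. By lemma \ref{exact}, $\xi=d\eta$ for some $\eta\in R(A)$. We claim that $\eta\in R(H)$.

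Extend a homogeneous basis of $H$ to a homogeneous basis of $A$, and expand $\eta$ in this basis. If the claim fails, some basis vector outside $H$ occurs in $\eta$. Choose such a vector $b$ of minimal degree, and let $\varphi$ be its coordinate form. Then $i_\varphi\eta\neq0$. As $\varphi(H)=0$, we have $i_\varphi\xi=0$.

Consider a product of at least two basis vectors occurring in $\eta$. If its degree is that of $b$, its factors have smaller degree, so they lie in $H$, and so does the product. In all cases, $\varphi$ vanishes on this product. Now (\ref{E1}) gives $\theta\, i_\varphi\eta=0$, a contradiction. The claim is proved, and by lemma \ref{exact}, $H$ is freely generated by homogeneous elements.

Let now $H$ be any subalgebra of $A$. The homogeneous components of highest degree of its elements span a graded subalgebra. Choose elements $h_i\in H$ whose highest components generate this subalgebra freely. By induction on the degree, the $h_i$ generate $H$. The part of highest degree of a nontrivial relation between them would be a nontrivial relation between their highest components. So $H$ is free.

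Conversely, let $A_0$ be a free algebra and let $\kappa\in\partial R(A_0)$ be a nonzero element of $\Ker\theta$. Let $A$ be obtained from $A_0$ by adding a free generator $x$. Let $H$ be the span of $A_0$ and of all products in $A$. It is a subalgebra and $A=H\oplus Kx$. Let $\varphi$ be the form which vanishes on $H$ and takes the value $1$ on $x$.

In each component $\kappa_{j,v}$, insert $x$ in all possible positions among the factors attached to $v$, and add the results. We obtain $\eta\in R(A)$ with $i_\varphi\eta=\kappa$; in particular $\eta\notin R(H)$. As $\varphi$ vanishes on products, (\ref{E1}) gives $i_\varphi d\eta=\theta\kappa=0$. This means that $d\eta\in X(H)$. If $H$ were free, lemma \ref{exact} would give $d\eta\in dR(H)$, contradicting the injectivity of $d$. \end{proof}

\section{A linear map attached to a family of matrices}

\subsection{Definitions}

\begin{defi} \textnormal{
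A {\it system} $\sys$ consists of a finite set $\Gamma$, of matrices $M_\gamma\in K^{n\times n}$ for $\gamma\in\Gamma$, of a vector $u\in K^n$ and of a matrix $W\in K^{p\times n}$. It is {\it regular} if
$$WM_{\gamma_l}\ldots M_{\gamma_1}u\neq0\quad\mbox{for all $l\geq0$ and all $\gamma_1,\ldots,\gamma_l\in\Gamma$}.$$
}\end{defi}

We fix a system $\sys$. Put $\Sigma=\Gamma\sqcup\{\#\}$ and $Q=K^n\oplus K^p$. Let $\cal B$ be the canonical basis of $Q$, and let $(\epsilon_1,\ldots,\epsilon_n)$ be that of $K^n$. To each element $j$ of
$$J=(\{1,\ldots,n\}\times\Sigma)\sqcup\{0\}$$
we attach a letter $\sigma_j\in\Sigma$ and two vectors $\alpha_j,\beta_j\in Q$:
$$\begin{array}{c|c|c|c}
j&\sigma_j&\alpha_j&\beta_j\\
\hline
(i,\gamma),\ \gamma\in\Gamma&\gamma&(\epsilon_i,0)&(-M_\gamma\epsilon_i,0)\\
(i,\#)&\#&(\epsilon_i,0)&(0,-W\epsilon_i)\\
0&\#&0&(u,0)
\end{array}$$

Let $E$ and $F$ be graded spaces. Let $\pi_\sigma:F\otimes E\longrightarrow E$, $\sigma\in\Sigma$, be graded maps which are {\it jointly injective}, meaning that the induced map $\bigoplus_\sigma F\otimes E\longrightarrow E$ is injective. We define
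$$\Psi:\bigoplus_{j\in J}E\otimes F\otimes E\longrightarrow Q\otimes E\otimes E$$
on the component $j$ by
$$\Psi(a\otimes f\otimes b)=\alpha_j\otimes a\otimes\pi_{\sigma_j}(f\otimes b)+\beta_j\otimes\pi_{\sigma_j}(f\otimes a)\otimes b.$$

\subsection{Injectivity of $\Psi$}

\begin{lemma} \label{tape}
\begin{enumerate}
\item If $\sys$ is regular, then $\Psi$ is injective.
\item Assume that $\sys$ is not regular, and let $e\in E$ and $f\in F$ be nonzero. Then $\Ker\Psi$ contains a nonzero linear combination of tensors $a\otimes f\otimes b$, in which $a$ and $b$ are obtained from $e$ by repeated application of the maps $\pi_\sigma(f\otimes-)$.
\end{enumerate}
\end{lemma}

\begin{proof} Choose homogeneous bases of $F$ and of a graded complement $E_0$ of the sum of the images of the $\pi_\sigma$. By induction on the degree, $E$ has a basis formed by the elements
$$\pi_{s_i}(f_i\otimes\pi_{s_{i-1}}(f_{i-1}\otimes\ldots\pi_{s_1}(f_1\otimes e)\ldots)),\qquad i\geq0,$$
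where the $s_k$ are in $\Sigma$, and $e$ and the $f_k$ are in the chosen bases. We call {\it tape} a sequence
$$e,\ (s_1,f_1),\ \ldots,\ (s_l,f_l),\ e'.$$
A pair of basis vectors of $E$ is the same thing as a tape with a cut after its $i$-th cell, $0\leq i\leq l$: the first vector is built from $e$ and the cells $1,\ldots,i$, and the second one from $e'$ and the cells $l,\ldots,i+1$. Similarly, a basis vector of the source of $\Psi$ is a tape, with a marked cell $i$ and an index $j$ such that $\sigma_j=s_i$. Its image is supported by the same tape. It is $\alpha_j$ at the cut $i-1$, plus $\beta_j$ at the cut $i$.

So $\Psi$ is a direct sum of maps indexed by tapes, and we fix one tape. An element of the source is a family of vectors $x_1,\ldots,x_l\in K^n$, together with a scalar $y_i$ for each $i$ such that $s_i=\#$. Put $x_{l+1}=0$. This element lies in the kernel if, and only if,
\begin{equation}
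\label{E2} x_1=0,\qquad
\left\{\begin{array}{ll}
x_{i+1}=M_{s_i}x_i&\mbox{if }s_i\in\Gamma,\\
x_{i+1}=-y_iu\mbox{ and }Wx_i=0&\mbox{if }s_i=\#.
\end{array}\right.
\end{equation}

1. Let $s_i=\#$. Let $k>i$ be the next index such that $s_k=\#$, or $k=l+1$ if there is none. In both cases $Wx_k=0$, and $x_k=-y_iM_{s_{k-1}}\ldots M_{s_{i+1}}u$. Regularity gives $y_i=0$. Then (\ref{E2}) shows that all the $x_i$ vanish.

2. Assume that $WM_{\gamma_m}\ldots M_{\gamma_1}u=0$. Take the letters $\#,\gamma_1,\ldots,\gamma_m,\#$, with $e'=e$ and all the $f_i$ equal to $f$. Then (\ref{E2}) has a solution with $y_1=1$ and $y_{m+2}=0$. The corresponding tensor is killed by $\Psi$, whether or not $e$ and $f$ are basis vectors. Its component $j=0$ is $e\otimes f\otimes b$ with $b\neq0$, so it is nonzero. \end{proof}

{\bf Remark.} The map $\Psi$ in degree $m$ only involves $E$, $F$ and the $\pi_\sigma$ in degrees $<m$. The proof of the first point shows that joint injectivity in these degrees is enough for $\Psi$ to be injective in degree $m$.

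\section{The Nielsen--Schreier property}

\subsection{Identities of degree three}

We start with several products, where the mechanism is easier to see. Put $\Omega_0=J\times\{1,2,3\}$, and consider the products
$$\bullet_\sigma\ (\sigma\in\Sigma),\qquad *_q\ (q\in{\cal B}),\qquad\diamond,\qquad\star,\qquad\cdot_\omega,\ \cdot'_\omega,\ \cdot''_\omega\ (\omega\in\Omega_0).$$
We extend the notation $*_q$ linearly to all $q\in Q$, and we put
\begin{equation}
\label{E3} m_j(a,z,b)=a*_{\alpha_j}(z\bullet_{\sigma_j}b)+(z\bullet_{\sigma_j}a)*_{\beta_j}b.
\end{equation}
Let $\W_\sys$ be the variety defined by the following multilinear polynomials, for $j\in J$ and $\omega\in\Omega_0$:
\begin{eqnarray*}
r_j&=&m_j(a,z,b)+a\cdot_{j,1}(z\diamond b)+z\cdot_{j,2}(a\diamond b)+b\cdot_{j,3}(a\diamond z),\\
r'_\omega&=&x\star(y\cdot_\omega z)+y\cdot'_\omega(x\diamond z)+z\cdot''_\omega(x\diamond y).
\end{eqnarray*}

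\begin{theo} \label{cubic}
The variety $\W_\sys$ is Nielsen--Schreier if, and only if, $\sys$ is regular.
\end{theo}

\begin{proof} Let $A$ be a nonzero free algebra of $\W_\sys$. The products $\bullet_\sigma$ and $\diamond$ never occur as a last product in the identities. As $\Ker\mu=dR(A)$, they are jointly injective maps from $A\otimes A$ to $A$. In particular $\Psi$ is defined, with $E=F=A$ and $\pi_\sigma=\bullet_\sigma$.

Let $\eta\in R(A)$. As $\diamond$ is injective, the component $\cdot_{j,1}$ of $d\eta$ determines the part of $\eta$ attached to $r_j$, and the component $\cdot'_\omega$ determines the part attached to $r'_\omega$. So $d$ is injective.

In the same way, let $\kappa\in\partial R(A)$. The components $\cdot_\omega$, $\cdot'_\omega$ and $\cdot''_\omega$ of $\theta\kappa$ depend only on the parts of $\kappa$ other than those attached to the pairs $(r'_\omega,x)$, and they determine these parts. On the parts attached to the pairs $(r'_\omega,x)$, the map $\theta$ is
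$$\bigoplus_{\omega\in\Omega_0}A\otimes A\longrightarrow A,\qquad y\otimes z\longmapsto y\cdot_\omega z.$$
Hence $\Ker\theta$ is isomorphic to $X_0\cap\Ker\mu=X_0\cap dR(A)$, where $X_0\subseteq X(A)$ is the sum of the components $\cdot_\omega$.

If $d\eta\in X_0$, its components $\cdot'_\omega$ vanish, so $\eta$ has no part attached to the $r'_\omega$. For such an $\eta$, the components of $d\eta$ outside $X_0$ are the components $*_q$, and they are given by $\Psi(\eta)$. So $\Ker\theta$ is isomorphic to $\Ker\Psi$. We conclude with lemma \ref{tape} and proposition \ref{criterion}. \end{proof}

\subsection{Polynomials in one product}

We now allow a single product $xy$. The previous argument does not apply directly, because this product cannot be injective on $A\otimes A$. We shall use instead its symmetric and antisymmetric parts
$$x\circ y=xy+yx,\qquad[x,y]=xy-yx,$$
and keep the product injective on a large subspace. For a graded algebra $A$, we put
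$$E=\mu(S^2A)={\rm span}(a^2,\ a\in A),\qquad O=[A,E],\qquad Y=S^2A+A\otimes E.$$
Note that $Y$ is the kernel of the canonical map $A\otimes A\longrightarrow\Lambda^2(A/E)$.

We need some polynomials in an auxiliary variable $z$. Put
$$c_3=[z,z^2],\qquad c_8=[z^2\circ c_3,c_3],\qquad c_{m+2}=[z^2,c_m]\quad(m\geq8,\ m\mbox{ even}),$$
$$e_0=(z^2)^2,\qquad e_1=(c_3)^2.$$
The polynomial $c_m$ has degree $m$ and takes its values in $O$. The polynomials $e_0$ and $e_1$ have degrees $4$ and $6$, and take their values in $E$. Fix an integer $N\geq2$. For $1\leq i\leq N$, put
$$L_i(y)=[e_{k_1},[e_{k_2},\ldots,[e_{k_N},y]\ldots]],$$
where $k_i=1$ and $k_h=0$ for $h\neq i$. It is linear in $y$, and of degree $D=4N+2$ in $z$.

\begin{lemma} \label{constructors}
Let $A$ be a graded algebra such that $\mu$ is injective on $Y$ in degrees $<m$. The following holds in degrees $<m$.
\begin{enumerate}
\item $E\cap O=0$, and the following maps are injective:
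$$S^2A\stackrel{\mu}{\longrightarrow}E,\qquad A\otimes E\stackrel{\mu}{\longrightarrow}A,\qquad E\otimes O\stackrel{\circ}{\longrightarrow}E,\qquad E\otimes O\stackrel{[\,,\,]}{\longrightarrow}O.$$
\item The maps $c_k:S^kA\longrightarrow O$ are injective.
\item The maps $L_i:S^DA\otimes O\longrightarrow O$, $1\leq i\leq N$, are jointly injective.
\end{enumerate}
\end{lemma}

\begin{proof} 1. The space $Y$ is the direct sum of $S^2A$ and of the span of the tensors $a\otimes s-s\otimes a$, with $a\in A$ and $s\in E$. Their images under $\mu$ are $E$ and $O$, so $E\cap O=0$. Consequently symmetrization and antisymmetrization are injective on $E\otimes O$, and they send it into $Y$. The four maps are therefore injective.

2. Let $\eta\in S^3A$ be nonzero. Its image under $c_3$ is $\mu\xi$, where $\xi\in Y$ is the image of $\eta$ under $z^{\otimes3}\longmapsto z\otimes z^2-z^2\otimes z$. It suffices to show that $\xi\neq0$. Expand $\eta$ in a homogeneous basis, and let $\varphi$ be the coordinate form of a basis vector of minimal degree among those which occur. For degree reasons, $\varphi$ vanishes on the product of two basis vectors occurring in $\eta$. So $(\varphi\otimes{\rm id})\xi=\mu\eta'$, where $\eta'=(\varphi\otimes{\rm id}\otimes{\rm id})\eta$ is a nonzero element of $S^2A$. By the first point, $\mu\eta'\neq0$.

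The other $c_k$ are composites of inclusions $S^{h+l}A\subseteq S^hA\otimes S^lA$ and of tensor products of maps already known to be injective.

3. The maps $e_0$ and $e_1$ factor through injections $S^4A\longrightarrow S^2E$ and $S^6A\longrightarrow S^2O$. The spaces $S^2E$ and $S^2O$ are independent in $S^2A$. So $e_0$ and $e_1$ are injective, with independent images $E^{(0)},E^{(1)}\subseteq E$. By the first point, the iterated bracket $E^{\otimes N}\otimes O\longrightarrow O$ is injective. Finally, the subspaces $E^{(k_1)}\otimes\ldots\otimes E^{(k_N)}$ of $E^{\otimes N}$ attached to the different values of $i$ are independent. \end{proof}

\subsection{Main theorem}

We use as labels the elements of the finite set
$$\Sigma\sqcup{\cal B}\sqcup J\sqcup(J\times\{a,b,z\})\sqcup\{\infty\},$$
which we identify with $\{1,\ldots,N\}$. For $\sigma\in\Sigma$ and $q\in{\cal B}$, put
$$\pi_\sigma(s)=s\circ L_\sigma(c_3),\qquad\langle s,s'\rangle_q=s\circ L_q([s',c_3]).$$
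Both expressions have degree $D+3$ in $z$. We extend the second one linearly to all $q\in Q$. For $j\in J$, we define polynomials in four variables $x,a,b,z$:
\begin{eqnarray*}
T_{j,x}&=&\langle a^2,\pi_{\sigma_j}(b^2)\rangle_{\alpha_j}+\langle\pi_{\sigma_j}(a^2),b^2\rangle_{\beta_j},\\
T_{j,a}&=&x^2\circ L_{j,a}([b^2,c_{D+6}]),\\
T_{j,b}&=&x^2\circ L_{j,b}([a^2,c_{D+6}]),\\
T_{j,z}&=&x^2\circ L_{j,z}([a^2,[b^2,c_{D+4}]]),\\
G_j&=&L_j([x^2,[a^2,[b^2,c_3]]]),\\
G_\infty&=&L_\infty(c_3).
\end{eqnarray*}
Let $\V_\sys$ be the variety of algebras with one product defined by the polynomials
\begin{equation}
\label{E4} r_j=[G_j,G_\infty]+\sum_{v\in\{x,a,b,z\}}v\circ(v\,T_{j,v}),\qquad j\in J.
\end{equation}
Each $r_j$ is homogeneous of degree $2$ in each of $x$, $a$, $b$, and of degree $2D+6$ in $z$. Its coefficients are affine functions, with integer coefficients, of the entries of the $M_\gamma$, of $u$ and of $W$.

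\begin{prop} \label{normal}
Let $A$ be a free algebra of $\V_\sys$. Then $d$ is injective, and $\mu$ is injective on $Y$.
\end{prop}

\begin{proof} We argue by induction on the degree. Assume that $\mu$ is injective on $Y$ in degrees $<m$. Let $\eta\in R(A)$ be of degree $m$, with $d\eta\in Y$. We show that $\eta=0$.

The terms $v\circ(v\,T_{j,v})$ contribute symmetric tensors to $d\eta$. So the image of $d\eta$ in $\Lambda^2(A/E)$, which is zero, is twice the image of the tensor $\xi\in O\otimes O$ obtained by evaluating $G_j\otimes G_\infty$ on the components of $\eta$. The two tensor factors of $\xi$ have degrees $<m$, so lemma \ref{constructors} applies to them. It shows first that $\xi$ determines $\eta$. It also shows that $\xi\in O'\otimes O''$, where the sum $O'$ of the images of the $L_j$, $j\in J$, the image $O''$ of $L_\infty$, and $E$ are independent subspaces of $A$ in these degrees. Hence $O'\otimes O''$ embeds in $\Lambda^2(A/E)$ in degree $m$. So $\xi=0$ and $\eta=0$.

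Thus, in degree $m$, the map $d$ is injective and $Y\cap dR(A)=0$. As $\Ker\mu=dR(A)$, the induction step is complete. \end{proof}

\begin{theo} \label{main}
The variety $\V_\sys$ is Nielsen--Schreier if, and only if, $\sys$ is regular.
\end{theo}

\begin{proof} Let $A$ be a nonzero free algebra of $\V_\sys$. By proposition \ref{normal}, lemma \ref{constructors} holds in all degrees, and proposition \ref{criterion} applies. It remains to compute $\Ker\theta$.

The term $[G_j,G_\infty]$ does not contribute to $\theta$, as none of its two factors is a variable. On $\partial_vR_j(A)$, both components of $\theta$ are given by the polynomial $v\,T_{j,v}$. Each $T_{j,v}$ is a linear combination of terms $s\circ L_i(y)$, with $s$ taking its values in $E$ and $y$ in $O$. The label $i$ is $(j,v)$ if $v\neq x$, and belongs to $\cal B$ if $v=x$. By lemma \ref{constructors}, the map
$$\bigoplus_{i=1}^NA\otimes E\otimes(S^DA\otimes O)\longrightarrow A$$
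defined by the expressions $v(s\circ L_i(y))$ is injective. So $\Ker\theta$ is the direct sum of the kernels of $\theta$ on the spaces $\partial_vR_j(A)$, $v\neq x$, and on the space $\bigoplus_j\partial_xR_j(A)$.

For $v\neq x$, the polynomial $v\,T_{j,v}$ is composed of the injective maps of lemma \ref{constructors}, so the corresponding kernel is zero. For $v=x$, we identify $S^2A$ with $E$. The kernel is then $A\otimes\Ker T$, where
$$T:\bigoplus_{j\in J}E\otimes E\otimes S^{2D+6}A\longrightarrow E$$
is defined by the $T_{j,x}$.

Put $F=S^{D+3}A$. By lemma \ref{constructors}, the $\pi_\sigma$ are jointly injective maps from $F\otimes E$ to $E$, so $\Psi$ is defined. By the same lemma, the expressions $\langle s,s'\rangle_q$ define an injection
$$\iota:Q\otimes E\otimes E\otimes F\longrightarrow E.$$
We use the inclusion $S^{2D+6}A\subseteq F\otimes F$, the first factor being the argument of $\pi_{\sigma_j}$ and the second one that of $\langle-,-\rangle$. Up to the order of the tensor factors, $T$ is then the restriction of $\iota(\Psi\otimes{\rm id}_F)$.

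If $\sys$ is regular, $\Psi$ is injective by lemma \ref{tape}. So $T$ and $\theta$ are injective. If $\sys$ is not regular, take a nonzero $z\in A$, and put $e=z^2\neq0$ and $f=z^{\otimes(D+3)}$. Let $\kappa$ be the element of $\Ker\Psi$ given by lemma \ref{tape}. All its middle factors are equal to $f$, and $f\otimes f\in S^{2D+6}A$. So $\kappa\otimes f$ is a nonzero element of $\Ker T$, and $\theta$ is not injective. \end{proof}

\subsection{Corollaries}

We use Matiyasevich's theorem \cite{Matiyasevich}: for any recursively enumerable set $Z\subseteq\mathbb{N}$, there is a polynomial $P$ with integer coefficients such that $t\in Z$ if, and only if, $P(t,y_1,\ldots,y_k)=0$ for some $y_1,\ldots,y_k\in\mathbb{N}$.

\begin{lemma} \label{dioph}
Let $\cal H$ be a recursively enumerable subset of $\mathbb{Z}[\lambda]$. There is a system $\sys(\lambda)$ with entries in $\mathbb{Z}[\lambda]$ such that, for all $\lambda\in K$, the system $\sys(\lambda)$ is regular if, and only if, $\lambda$ is not a root of any element of $\cal H$.
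\end{lemma}

\begin{proof} Let $w$ be a word in the digits $1,2,3$. Let $t_w$ be the integer that it represents in base $4$; it determines $w$. Let $h_w\in\mathbb{Z}[\lambda]$ be obtained from $0$ by reading $w$ from left to right, the three digits acting by $h\mapsto h+1$, $h\mapsto h-1$ and $h\mapsto\lambda h$. Every integer polynomial is of the form $h_w$. The set $Z=\{t_w\mid h_w\in{\cal H}\}$ is recursively enumerable. Let $P(t,y_1,\ldots,y_k)$ be as above.

On $K^{k+2}$, with coordinates $(h,t,y)$, consider the $k+3$ affine maps $g_\gamma$ which send $(h,t,y)$ to
$$(h+1,4t+1,y),\qquad(h-1,4t+2,y),\qquad(\lambda h,4t+3,y),$$
or which add $1$ to one coordinate of $y$. The points reached from the origin are the $(h_w(\lambda),t_w,y)$, with $w$ any word and $y\in\mathbb{N}^k$. One of them satisfies $h=P(t,y)=0$ if, and only if, $\lambda$ is a root of an element of $\cal H$.

For $\xi\in K^{k+2}$, let $\nu(\xi)$ be the vector of all monomials of degree at most $\max(1,\deg P)$ in the coordinates of $\xi$. There are matrices $M_\gamma$ and $W$ over $\mathbb{Z}[\lambda]$ such that $\nu(g_\gamma\xi)=M_\gamma\nu(\xi)$ and $W\nu(h,t,y)=(h,P(t,y))$. We take $u=\nu(0)$. \end{proof}

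\begin{cor} \label{universal}
Let $\cal H$ be a recursively enumerable subset of $\mathbb{Z}[\lambda]$. There are finitely many identities in one product, with coefficients in $\mathbb{Z}[\lambda]$, which define a Nielsen--Schreier variety exactly for those $\lambda\in K$ which are not a root of any element of $\cal H$. The same is true with identities of degree three in several products.
\end{cor}

\begin{proof} Apply theorems \ref{main} and \ref{cubic} to the system of lemma \ref{dioph}. \end{proof}

For example, the values of $\lambda$ for which the property fails can be the prime numbers, the roots of unity, or all the algebraic elements of $K$.

\begin{cor} \label{undecidable}
No algorithm decides whether a finite set of identities in one product, with integer coefficients, defines a Nielsen--Schreier variety over $K$. This remains true for identities of a suitable fixed degree. It is also true for identities of degree three in a suitable fixed number of products.
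\end{cor}

\begin{proof} Take a set $Z\subseteq\mathbb{N}$ which is recursively enumerable and not recursive. Apply corollary \ref{universal} to ${\cal H}=\{\lambda-t\mid t\in Z\}$, and let $\lambda$ run over $\mathbb{N}$. \end{proof}

\begin{cor}
There is a variety, defined by finitely many identities in one product with integer coefficients, which is Nielsen--Schreier if, and only if, ZFC is consistent.
\end{cor}

\begin{proof} Enumerate the proofs of ZFC, and put the zero polynomial in $\cal H$ if a contradiction appears. Apply corollary \ref{universal} with $\lambda=0$. \end{proof}

{\bf Remarks.} \begin{enumerate}
\item For a free algebra $A$ of $\V_\sys$ or $\W_\sys$, the sequence
$$0\longrightarrow R(A)\longrightarrow X(A)\longrightarrow A\longrightarrow V\longrightarrow0$$
is exact, $V$ being the space of generators. So, in each family of corollary \ref{universal}, the Poincar\'e--Hilbert series of the free algebras of finite rank do not depend on $\lambda$, and they do not detect the Nielsen--Schreier property.
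\item Corollary \ref{undecidable} does not contradict Umirbaev's criterion \cite{Umirbaev}, which involves infinitely many degrees. It shows that neither this criterion nor any equivalent one can be turned into a finite test.
\end{enumerate}

\section{Freeness as a pre-Lie algebra}

Let $\PP$ be a variety of algebras whose operations are multilinear of arity at least $2$, and whose identities are multilinear. We assume that it has a binary operation $\triangleright$ which is not identically zero. For example, $\PP$ can be the variety of pre-Lie, Lie, brace or associative algebras. Let $\PP_\sys$ be the variety of $\PP$-algebras with additional products $\bullet_\sigma$ ($\sigma\in\Sigma$), $*_q$ ($q\in{\cal B}$) and $\diamond_j$ ($j\in J$), subject to
\begin{equation}
\label{E5} m_j(a,z,b)+a\triangleright(z\diamond_jb)=0,\qquad j\in J,
\end{equation}
where $m_j$ is given by (\ref{E3}).

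\begin{theo} \label{relative}
If $\sys$ is regular, every free $\PP_\sys$-algebra is a free $\PP$-algebra. If $\sys$ is not regular, the free $\PP_\sys$-algebra on one generator is not a free $\PP$-algebra.
\end{theo}

\begin{proof} Assume that $\sys$ is regular, and let $V$ be a vector space. We construct a graded space $G$, with $G_1=V$, and a structure of $\PP_\sys$-algebra on the free $\PP$-algebra $B$ generated by $G$.

Suppose that $G$ and the additional products are defined in degrees $<m$, the $\bullet_\sigma$ being jointly injective. Take $E=F=B$ and $\pi_\sigma=\bullet_\sigma$. By the remark following lemma \ref{tape}, $\Psi$ is defined and injective in degree $m$. Let $C_m$ be a complement of its image in $(Q\otimes B\otimes B)_m$. Put
$$G_m=\bigoplus_{\sigma\in\Sigma}(B\otimes B)_m\oplus\bigoplus_{j\in J}(B\otimes B)_m\oplus C_m.$$
In degree $m$, we define $\bullet_\sigma$ and $\diamond_j$ as the inclusions of the corresponding summands. The products $*_q$ amount to a map $(Q\otimes B\otimes B)_m\longrightarrow B_m$. We define it as the inclusion on $C_m$. For $a\otimes z\otimes b$ in the component $j$, we let it send $\Psi(a\otimes z\otimes b)$ to $-a\triangleright(z\diamond_jb)$. This is well defined because $\Psi$ is injective, and (\ref{E5}) holds.

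Let $f$ be a linear map from $V$ to a $\PP_\sys$-algebra. We extend it to $B$ by induction on the degree. Its values on $G_m$ are forced by compatibility with the additional products, and its values on $B_m$ are then forced by compatibility with the operations of $\PP$. Compatibility with the $*_q$ on the image of $\Psi$ holds because the target satisfies (\ref{E5}). So $B$ is the free $\PP_\sys$-algebra on $V$, and it is a free $\PP$-algebra by construction.

Assume now that $\sys$ is not regular. Let $A$ be the free $\PP_\sys$-algebra on one generator $z$. Let $A'$ be the algebra generated by $z$ for the products $\bullet_\sigma$ and $\diamond_j$, without any identity. With all other operations equal to zero, $A'$ is a $\PP_\sys$-algebra, so there is a morphism $A\longrightarrow A'$ fixing $z$. It vanishes on the span $A^2$ of the values of the operations of $\PP$.

Let $U_1\subseteq A$ be spanned by the words $z\bullet_{s_l}(\ldots(z\bullet_{s_1}z)\ldots)$, $l\geq0$. Let $U_2$ be spanned by the elements $z\diamond_jb$, where $b$ is such a word. Their images in $A'$ show that all these elements are linearly independent modulo $A^2$. Apply lemma \ref{tape} in $A'$, with $e=f=z$. The element of $\Ker\Psi$ that it provides only involves the above words, so it lifts to a combination of tensors $a\otimes z\otimes b$ on which the $m_j$ sum to zero in $A$. By (\ref{E5}), we obtain a nonzero element of $U_1\otimes U_2$ whose image under $\triangleright$ is zero.

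Suppose that $A$ is a free $\PP$-algebra, generated by a space $V'$, and grade it by the degree in $V'$. Then $A/A^2\simeq V'$, and $U_1\oplus U_2$ embeds in $V'$ by taking components of degree $1$. The component of degree $2$ of $a\triangleright b$ is the product of the components of degree $1$ of $a$ and $b$. As $\triangleright$ is not identically zero, it is injective on the tensor product of two independent subspaces of $V'$. So it is injective on $U_1\otimes U_2$, a contradiction. \end{proof}

\begin{cor}
No algorithm decides, given a binary quadratic operad with integer relations, one of whose generators is a pre-Lie product, whether its free algebras are free pre-Lie algebras. The same holds with Lie or associative algebras instead of pre-Lie algebras.
\end{cor}

\begin{proof} For these choices of $\PP$, the variety $\PP_\sys$ is defined by finitely many binary products and by identities of degree three, besides the antisymmetry of the bracket in the Lie case. Apply theorem \ref{relative} to the systems $\sys(\lambda)$, $\lambda\in\mathbb{N}$, used in the proof of corollary \ref{undecidable}. \end{proof}

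\end{document}
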